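\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\d{\partial}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\D{\mathbb{D}}
\def\W{\mathcal{W}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Complex singularities on the Navier--Stokes attractor]{On complex singularities on the attractor of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic Navier--Stokes equations driven by a time-independent force with finitely many Fourier modes, and we show that the resulting permanent regimes need not be entire in space. In dimension two, an arbitrarily small perturbation of any such force, again with finitely many modes, gives a complex singularity to \emph{every} point of the global attractor. We also find the radius of analyticity of these points to leading order. In dimensions two and three, we prove that almost every force supported on a suitable fixed set of modes, of whatever amplitude, has a steady state that is not entire. Thus the exponential decay of the spectrum proved by Foias and Temam cannot be improved to a faster law in these regimes.
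\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The decay of the energy spectrum of a viscous flow at very high wave numbers has been approached from several sides. First, on physical grounds, an exponential law was proposed by von Neumann~\cite{Neu49} and Kraichnan~\cite{Kra59}, and Frisch and Morf~\cite{FriMor81} related such laws to singularities in the complex domain. Second, Foias and Temam~\cite{FoiTem89} proved that regular solutions with an analytic force are analytic in space, so that the decay is at least exponential. The rate was then estimated by Doering and Titi~\cite{DoeTit95} and, in the two-dimensional permanent regime, by Kukavica~\cite{Kuk98}. Third, Bardos, Frisch, Pauls, Ray, and Titi~\cite{BFPRT10} showed that solutions become entire if the dissipation grows exponentially with the wave number.

Bounds in the opposite direction require one to show that a complex singularity is actually present. Oliver and Titi~\cite{OliTit01} showed, for model equations, that nonlinearity can make the domain of analyticity of a solution smaller than that of the data. Singularities of complex solutions were studied for the Burgers equation by Pol\'a\v{c}ik and \v{S}ver\'ak~\cite{PolSve08}, and for the Navier--Stokes equations on $\R^3$ by Li and Sinai~\cite{LiSin08}. For the Euler equations there is detailed numerical evidence~\cite{PMFB06}.

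Here we consider the usual setting of forced turbulence: a real flow on the torus, driven by a deterministic force with finitely many modes, after all transients have died out. The question is whether such a flow must be entire. We know of no answer in the literature, and we show that the answer is negative. One cannot choose convenient initial data in this problem, since the attractor is a finite-dimensional set selected by the dynamics. So we construct a singularity that is stable, and then show that every trajectory on the attractor is close enough to it.

\subsection{Organization of the paper}

Section~\ref{sec:equations} contains the definitions and the classical a priori bounds that we use.

The singularity is constructed in the next two sections. In Section~\ref{sec:pole} we write down a non-periodic solution with a simple pole, using the stagnation point ansatz of~\cite{ProJoh62}, and we show that nearby solutions can be continued around the pole. Passing singularities from a limiting equation to nearby ones in this way is the idea of Painlev\'e's $\alpha$-method~\cite[Chapter XIV]{Ince}. In Section~\ref{sec:periodic} we approximate this solution by a periodic complex flow. As in~\cite{LiSin08,PMFB06}, its spectrum lies in a half-space.

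In Section~\ref{sec:attractor} we prove the main result, Theorem~\ref{thm:attractor}. It gives a set of forces with finitely many modes, dense in every Sobolev space, for which no point of the two-dimensional attractor is entire.

In Section~\ref{sec:steady} we keep the set of forced modes fixed and treat almost every force, in dimensions two and three. The results there concern steady states only. We end by saying what is not proved.

\subsection{Notation}

We write $\T^d=(\R/2\pi\Z)^d$, where $d=2$ or $3$. The Fourier coefficients of $u$ are $\hat u_k$. The Euclidean and maximum norms of $k$ are $|k|$ and $|k|_\infty$.

By $\D(Y_0)$ we denote the open unit disc with centre $Y_0\in\C$, and by $P_R$ the polydisc $\{|X|<R,\ |T|<R\}$. Functions on a product $P_R\times D$ are written as $\Psi(X,Y,T)$, where $Y\in D$.

\section{The equations on the torus}\label{sec:equations}

In this section we recall the standard setting, following~\cite{ConFoi88,Tem95}.

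\subsection{Velocity fields}

All vector fields on $\T^d$ are divergence free and have zero mean. They may be complex, unless we call them real. The Navier--Stokes equations are
\begin{equation}\label{eq:NS}
\d_t u+Au+B(u,u)=f,
\end{equation}
where $A=-\Delta$, and $B(u,v)$ is the divergence-free part of $(u\cdot\nabla)v$. The force $f$ does not depend on time. We have set the viscosity to $1$; any positive viscosity reduces to this case by rescaling $u$, $f$, and $t$. Since $u$ is divergence free,
\begin{equation}\label{eq:B}
|\widehat{B(u,v)}_k|\le |k|\sum_{l\in\Z^d}|\hat u_l|\,|\hat v_{k-l}|.
\end{equation}

\begin{notation}
A \emph{weight} is a positive function $\omega$ on $\Z^d$ such that $\omega(k+l)\le\omega(k)\omega(l)$. We put $\|u\|_\omega=\sum_k\omega(k)|\hat u_k|$. For $\omega=1$ we write $\|u\|$, and we denote the corresponding complex Banach space of vector fields by $\W$.
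\end{notation}

\begin{definition}
The \emph{radius of analyticity} of $u\in\W$ is
\[
\delta(u)=\liminf_{|k|\to\infty}\frac{-\log|\hat u_k|}{|k|_\infty}\in[0,\infty].
\]
\end{definition}

The Fourier series of $u$ converges to a holomorphic function in the tube $\sum_j|\im x_j|<\delta(u)$. The field $u$ is entire if and only if $\delta(u)=\infty$.

\subsection{Steady states and the attractor}

A \emph{steady state} is a time-independent solution of~\eqref{eq:NS}. For $d=2$ and real $f$, the \emph{global attractor} $\A(f)$ is the set of values $u(0)$ of the real solutions that are defined for all $t\in\R$ and are bounded in $L^2$. It contains all real steady states.

We use the following classical bounds, see~\cite{FoiTem77,FoiTem79} and the books~\cite{ConFoi88,Tem95}.

\begin{proposition}\label{prop:classical}
For every $G$ there are $C,\tau_0>0$ such that the following holds for all real $f$ with $\|f\|_{L^2}\le G$.
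\begin{enumerate}
\item For $d=2,3$, every real steady state satisfies $\|u\|_{H^2}\le C$.
\item For $d=2$, every solution on $\A(f)$ extends to the strip $|\im t|<\tau_0$ as a holomorphic $H^2$-valued solution, with $\|u(t)\|_{H^2}\le C$.
\end{enumerate}
\end{proposition}

Since $H^2$ embeds compactly in $\W$ for $d\le3$, these bounds also hold in~$\W$.

\subsection{The stream function}

For $d=2$ we write $u=(-\d_2\psi,\d_1\psi)$ and $F=-\curl f$. Then~\eqref{eq:NS} is equivalent to
\begin{equation}\label{eq:psi}
\Delta^2\psi=\d_t\Delta\psi+J(\psi,\Delta\psi)+F,
\end{equation}
where $J(a,b)=\d_1a\,\d_2b-\d_2a\,\d_1b$. This equation is local, so it makes sense for holomorphic functions of three complex variables. We say that the pair $(\psi,F)$ is a \emph{solution} if~\eqref{eq:psi} holds.

\begin{remark}\label{rem:scaling}
Equation~\eqref{eq:psi} does not change if a function of $t$ is added to $\psi$. It also keeps its form under complex translations, and in the variables
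\[
X=iMx_1,\qquad Y=iMx_2,\qquad T=-M^2t,
\]
provided that $F$ is replaced by $M^{-4}F$.
\end{remark}

\section{Continuation around a pole}\label{sec:pole}

Throughout this section we consider Equation~\eqref{eq:psi} in the complex variables $X,Y,T$.

\subsection{A solution with a pole}

We put $z=e^Y$ and
\[
g(Y)=\frac{6z}{1-z}+\frac{31z-28z^2+9z^3}{4}.
\]

\begin{lemma}\label{lem:pole}
The function $g$ has residue $-6$ at $Y=0$. There is a polynomial $h(z)=\sum_{n=1}^5h_nz^n$ such that $(Xg(Y),Xh(e^Y))$ is a solution.
\end{lemma}

\begin{proof}
Substituting $\psi=Xg(Y)$ in~\eqref{eq:psi}, we get $F=XH'$, where
\[
H=g'''-gg''+(g')^2
\]
and the prime is $d/dY=z\,d/dz$. Near $Y=0$ the two summands of $g$ are $-6/Y-3-Y/2+O(Y^3)$ and $3+Y/2+O(Y^3)$. So $g=-6/Y+O(Y^3)$, and
\[
H=(36-72+36)Y^{-4}+O(1)=O(1).
\]
Thus $H$ is a rational function of $z$ without finite poles, that is, a polynomial. It vanishes at $z=0$. Its degree is at most $5$, because the terms of degree $6$ in $gg''$ and $(g')^2$ cancel. We take $h=z\,dH/dz$.
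\end{proof}

\subsection{Continuation of nearby solutions}

The next lemma is a form of the Cauchy--Kovalevskaya theorem, and its proof uses shrinking polydiscs in the usual way, cf.~\cite{Nir72}. We need the loss of radius to be independent of the size of the solution, so we give the details.

\begin{lemma}\label{lem:CK}
Let $D\supset\D(Y_0)$ be a simply connected domain in which every point is joined to $Y_0$ by a path of length at most $L$. Let $R\ge12L$. Let $(\Psi^0,F^0)$ be a holomorphic solution on $P_{2R}\times D$ such that the derivatives of $\Psi^0$ of order at most $3$ are bounded.

Then for every $\eta>0$ there is $\varepsilon>0$ with the following property. Suppose that $\Psi$ is holomorphic on $P_{2R}\times\D(Y_0)$, that $F$ is holomorphic on $P_{2R}\times D$, that $(\Psi,F)$ is a solution, and that $|\Psi-\Psi^0|\le\varepsilon$ and $|F-F^0|\le\varepsilon$ on these respective sets. Then $\Psi$ continues to a holomorphic solution on $P_{R/3}\times D$, and there $|\Psi-\Psi^0|\le\eta$.
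\end{lemma}

\begin{proof}
Let $\tau(Y)\le L$ be the infimum of the lengths of paths in $D$ from $Y_0$ to $Y$. For $\Lambda\ge0$ and a series $v=\sum v_{mn}(Y)X^mT^n$ with coefficients holomorphic on $D$, put
\[
|v|_\Lambda=\sum_{m,n\ge0}\ \sup_{Y\in D}\ e^{-\Lambda\tau(Y)}\bigl(Re^{-\tau(Y)/L}\bigr)^{m+n}|v_{mn}(Y)|.
\]
These are complete norms, and
\[
|v|_\Lambda\le|v|_0\le e^{\Lambda L}|v|_\Lambda,\qquad |vv'|_\Lambda\le|v|_0|v'|_\Lambda.
\]
A series of finite norm converges on $P_{R/3}\times D$ and is bounded there by $|v|_0$. Conversely, by the Cauchy inequalities, $|v|_0$ is at most $9$ times the supremum of $|v|$ on $P_{3R/2}\times D$.

Let $I$ denote integration in $Y$ from $Y_0$. If $|\phi|\le e^{\beta\tau}$ on $D$, where $\beta>0$, then $|I\phi|\le e^{\beta\tau}/\beta$, as we see by integrating along almost shortest paths. We apply this to $v_{mn}$ with $\beta=\Lambda+(m+n)/L$. For $\Lambda\ge1$ it gives $|Iv|_\Lambda\le|v|_\Lambda/\Lambda$. The operator $I\d_X$ multiplies the contribution of $v_{mn}$ to the norm by at most
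\[
\frac{m}{\Lambda+(m+n)/L}\cdot\frac eR\le\frac{eL}{R}\le\frac14,
\]
and the same holds for $I\d_T$. For $a+b+c\le4$ we have
\[
\d_Y^a\d_X^b\d_T^cI^4=(I\d_X)^b(I\d_T)^cI^{4-a-b-c}.
\]
So this operator has norm at most $4^{-b-c}\Lambda^{a+b+c-4}$.

The difference $w=\Psi-\Psi^0$ satisfies
\begin{align}\label{eq:w}
\d_Y^4w={}&-2\d_X^2\d_Y^2w-\d_X^4w\\ \notag
&+\d_T\Delta w+J(\Psi^0,\Delta w)+J(w,\Delta\Psi^0)\\ \notag
&+J(w,\Delta w)+F-F^0.
\end{align}
Let $w_0$ be the Taylor polynomial of $w$ of degree $3$ in $Y-Y_0$. By the Cauchy inequalities, $w_0$ and its derivatives of order at most $4$ have norm $O(\varepsilon)$. We look for a solution of~\eqref{eq:w} of the form $w_0+I^4v$. This gives a fixed point equation $v=\mathcal{T}(v)$.

The first line of~\eqref{eq:w} contributes to $\mathcal T$ a linear operator of norm at most $2/16+1/256<1/4$. The second line contains only derivatives of order at most $3$, so it contributes a linear operator of norm $O(1/\Lambda)$. We fix $\Lambda$ so that this norm is at most $1/4$ as well. Then, with $C$ independent of $\varepsilon$,
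\begin{align*}
|\mathcal T(v)|_\Lambda&\le C\varepsilon+\tfrac12|v|_\Lambda+C(\varepsilon+|v|_\Lambda)^2,\\
|\mathcal T(v)-\mathcal T(v')|_\Lambda&\le\bigl(\tfrac12+C(\varepsilon+|v|_\Lambda+|v'|_\Lambda)\bigr)|v-v'|_\Lambda.
\end{align*}
For small $\varepsilon$, the map $\mathcal T$ is a contraction of the ball of radius $4C\varepsilon$. We obtain a solution of~\eqref{eq:w} on $P_{R/3}\times D$ of size $O(\varepsilon)$. It has the same Cauchy data at $Y=Y_0$ as $w$. Since~\eqref{eq:w} determines all higher derivatives in $Y$ from these data, it is a continuation of $w$.
\end{proof}

\section{A periodic flow with a stable singularity}\label{sec:periodic}

In this section we replace the factor $X$ in the force of Lemma~\ref{lem:pole} by a function with a long period.

\subsection{The construction}

For an integer $p\ge2$ we put
\[
F_p=p\sinh(X/p)\,h(e^Y).
\]

\begin{lemma}\label{lem:series}
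There are a constant $K\ge1$ and, for each $p$, a series $\Psi_p=\sum_{n\ge1}\phi_{p,n}(X)e^{nY}$ such that $(\Psi_p,F_p)$ is a formal solution and the following holds.
\begin{enumerate}
\item We have $\phi_{p,n}=\sum_{|j|\le n}c_{p,n,j}\,e^{jX/p}$, where $\sum_j|c_{p,n,j}|\le pK^n$.
\item For every $r\ge1$, we have $\Psi_p\to Xg(Y)$ as $p\to\infty$, uniformly for $|X|\le r$ and $\re Y\le-\log(4K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the polynomial ring $\C[s,c]$ with the derivation $\d s=c$, $\d c=\theta^2s$. For $\theta=1/p$, the substitution $s=p\sinh(X/p)$, $c=\cosh(X/p)$ turns $\d$ into $\d_X$. For $\theta=0$, so does the substitution $s=X$, $c=1$. With $L_n=n^2+\d^2$, and $h_n=0$ for $n>5$, Equation~\eqref{eq:psi} becomes
\begin{equation}\label{eq:recursion}
L_n^2\phi_n=h_ns+\sum_{a+b=n}\bigl(b\,\d\phi_a\cdot L_b\phi_b-a\,\phi_a\cdot\d L_b\phi_b\bigr).
\end{equation}

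Let $\varrho\ge2$ and $0\le\theta\le1/\varrho$. We use the submultiplicative norm $|\sum\gamma_{ij}s^ic^j|=\sum|\gamma_{ij}|\varrho^i$. On polynomials of degree at most $n$, the derivation $\d$ has norm at most $n/\varrho\le n/2$. So on this space $L_n$ has norm at most $5n^2/4$ and has an inverse of norm at most $4/(3n^2)$. Thus~\eqref{eq:recursion} defines polynomials $\phi_n$ of degree at most $n$, depending continuously on $\theta$, and
\[
|\phi_n|\le\frac{16}{9n^4}\Bigl(|h_n|\varrho+\frac{5}{2\varrho}\sum_{a+b=n}ab^3|\phi_a||\phi_b|\Bigr).
\]
The numbers $m_n=|\phi_n|/\varrho$ therefore satisfy
\[
m_n\le2|h_n|+5\sum_{a+b=n}m_am_b.
\]
They are majorized by the Taylor coefficients of the holomorphic germ $m(z)$ defined by $m=2\sum|h_n|z^n+5m^2$ and $m(0)=0$. Hence $|\phi_n|\le\varrho K^n$, where $K$ depends on neither $\varrho$ nor $\theta$.

Taking $\varrho=p$ we obtain the first statement. For the second one, take $\varrho=2r$ and $p\ge2r$. If $|X|\le r$, then $|s|\le\varrho$ and $|c|\le2$, so $|\phi_{p,n}(X)|\le2r(2K)^n$. By dominated convergence, $\Psi_p$ tends uniformly to the series obtained for $\theta=0$. The coefficients of that series are polynomials in $X$ that satisfy~\eqref{eq:recursion} with $s=X$. By Lemma~\ref{lem:pole}, so do the coefficients of $Xg$. Since $L_n$ is injective on $\C[X]$, the two series coincide.
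\end{proof}

\subsection{Stability of the singularity}

\begin{notation}
We put $Y_p=-3\log p$, and we denote by $\Pi_p$ the rectangle $\{Y_p-1<\re Y<2,\ |\im Y|<2\}$.
\end{notation}

\begin{proposition}\label{prop:stable}
For every sufficiently large $p$ there is $\varepsilon_p>0$ with the following property. Let $(\Psi,F)$ be a solution such that
\begin{align*}
&\Psi\text{ is holomorphic and }|\Psi-\Psi_p|\le\varepsilon_p\text{ on }P_{p/2}\times\D(Y_p),\\
&F\text{ is holomorphic and }|F-F_p|\le\varepsilon_p\text{ on }P_{p/2}\times\Pi_p.
\end{align*}
Then the function $Y\mapsto\Psi(1,Y,0)$ has no holomorphic extension to $\Pi_p$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:CK} twice. Let $Y_0=-\log(4K)-3$, and let $D$ be the rectangle $\{Y_0-1<\re Y<2,\ |\im Y|<2\}$ with the disc $|Y|\le1/2$ and the segment $[0,2]$ removed. This domain is simply connected, and it contains the unit circle except for the point $1$. Apply the lemma on $D$ to the solution $(Xg,Xh)$, with $\eta=1$. This gives constants $R>3$ and $\varepsilon>0$ that do not depend on $p$. By Lemma~\ref{lem:series}, for large $p$ we have
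\begin{align*}
|\Psi_p-Xg|&\le\varepsilon/2\quad\text{on }P_{2R}\times\D(Y_0),\\
|F_p-Xh|&\le\varepsilon/2\quad\text{on }P_{2R}\times D.
\end{align*}

Next, let $D'=\{Y_p-1<\re Y<Y_0+1,\ |\im Y|<2\}$. By the first part of Lemma~\ref{lem:series}, the series $\Psi_p$ converges uniformly for $|X|\le p$ and $\re Y\le Y_0+3$. So it is a solution with bounded derivatives on $P_{p/2}\times D'$. For large $p$, the points of $D'$ are at distance at most $3\log p$ from $Y_p$, and we have $p/4\ge36\log p$ and $p/12\ge2R$. Apply the lemma on $D'$ to $(\Psi_p,F_p)$, with base point $Y_p$, with $p/4$ in place of $R$, and with $\eta=\varepsilon/2$. This gives $\varepsilon_p$, which we take to be at most $\varepsilon/2$.

Now let $(\Psi,F)$ be as in the statement. The second application continues $\Psi$ along $D'$ to $P_{2R}\times\D(Y_0)$, where $|\Psi-Xg|\le\varepsilon$. The first application continues it further to $D$, where
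\[
|\Psi(1,Y,0)-g(Y)|\le1.
\]
Suppose that $\Psi(1,Y,0)$ extends to $\Pi_p$. The extension agrees with these continuations, so by continuity the last inequality holds on the whole unit circle. Integrating over this circle and using Lemma~\ref{lem:pole}, we get $12\pi\le2\pi$, a contradiction.
\end{proof}

\subsection{The flow on the torus}\label{sec:model}

Let $u^*$ be the complex vector field on $\T^2$ with the stream function
\[
\psi^*(x)=\Psi_p(ipx_1,\ ipx_2+Y_p).
\]
By Remark~\ref{rem:scaling}, it is a steady state for the force $f^*$ given by
\[
-\curl f^*=ip^5\sin x_1\cdot h(p^{-3}e^{ipx_2}).
\]
The spectrum of $f^*$ lies in the set
\[
S_p=\{(\pm1,np):1\le n\le5\}.
\]
The spectrum of $u^*$ consists of points $(j,np)$ with $n\ge1$ and $|j|\le n$. Consider the weight $\omega_*(k)=e^{|k_1|+|k_2|/p}$. By Lemma~\ref{lem:series},
\begin{align*}
\|u^*\|_{\omega_*}&\le\sum_{n\ge1}2np^2(Ke^2p^{-3})^n,\\
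\|A^{-1}f^*\|_{\omega_*}&\le\sum_{n=1}^5p^2|h_n|(e^2p^{-3})^n.
\end{align*}
Both sums are $O(1/p)$.

\begin{notation}\label{not:p0}
We fix an absolute constant $p_0$ such that for all $p\ge p_0$ Proposition~\ref{prop:stable} applies, $3\log p+3\le p$, and
\begin{equation}\label{eq:small}
\|u^*\|_{\omega_*}\le\frac1{100},\qquad\|A^{-1}f^*\|_{\omega_*}\le\frac1{100}.
\end{equation}
\end{notation}

\begin{corollary}\label{cor:small}
Let $p\ge p_0$. There are arbitrarily small complex forces with spectrum in $S_p$ that have a steady state which is arbitrarily small in $\W$ and is not entire.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:stable}, applied to $(\Psi_p,F_p)$ itself, shows that $u^*$ is not entire. The translation $x_2\mapsto x_2+ia$ preserves this property and the equation, and it multiplies the $k$-th Fourier coefficient by $e^{-ak_2}$. Since $k_2\ge p$ on the spectra of $u^*$ and $f^*$, it remains to let $a\to+\infty$.
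\end{proof}

\section{The global attractor}\label{sec:attractor}

In this section $d=2$. We fix a real trigonometric polynomial force $f_0$ of any size, a number $m\ge4$, and an integer $p\ge\max(p_0,2m)$.

\subsection{The statement}

For a positive integer $N$ we put
\[
\rho=\frac{m\log N}{pN},\qquad f^+_N(x)=N^3f^*\bigl(Nx_1,N(x_2+i\rho)\bigr).
\]
Let $f_N^-$ be the trigonometric polynomial that is complex conjugate to $f_N^+$ on $\T^2$. We consider the real force
\[
f_N=f_0+f_N^++f_N^-.
\]
It differs from $f_0$ in at most twenty Fourier coefficients. The coefficients of $f_N^+$ at $(\pm N,npN)$ are $O(N^{3-mn})$, so for every $s\ge0$
\begin{equation}\label{eq:size}
\|f_N-f_0\|_{H^s}=O(N^{s+3-m}).
\end{equation}

\begin{theorem}\label{thm:attractor}
For all sufficiently large $N$, every $u\in\A(f_N)$ satisfies
\[
\frac{m\log N}{pN}\le\delta(u)\le\frac{m\log N}{pN}+\frac1N.
\]
In particular, no point of $\A(f_N)$ is entire.
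\end{theorem}

Taking $m>s+3$ in~\eqref{eq:size}, we obtain the following.

\begin{corollary}
For every $s\ge0$, the real trigonometric polynomial forces whose global attractor has no entire point are dense among the real forces in $H^s$.
\end{corollary}

The theorem also determines the decay of the mean energy spectrum in every statistically steady regime.

\begin{corollary}\label{cor:spectrum}
Let $N$ be sufficiently large, let $\mu$ be any Borel probability measure on $\A(f_N)$, and let $E_k=\int|\hat u_k|^2\,d\mu$. Then
\[
2\rho\le\liminf_{|k|\to\infty}\frac{-\log E_k}{|k|_\infty}\le2\rho+\frac2N.
\]
\end{corollary}

\subsection{Estimates in the complex domain}

By~\eqref{eq:size}, the forces $f_N$ are bounded in $L^2$. Let $u(t)$ be a solution on $\A(f_N)$. By Proposition~\ref{prop:classical}, it is holomorphic in the strip $|\im t|<\tau_0$ and satisfies $\|u(t)\|\le C_0$ there. The constants $\tau_0$ and $C_0$, as well as all implied constants below, depend on neither $N$ nor the solution.

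\begin{notation}
We write $[v]_\omega$ for the supremum of $\|v(t)\|_\omega$ over the strip. We use two weights,
\[
\omega(k)=e^{\rho|k|_\infty}\,\omega_*(k/N),\qquad\omega_+(k)=e^{\rho k_2}\,\omega_*(k/N)\le\omega(k).
\]
We denote by $U(x)=Nu^*\bigl(Nx_1,N(x_2+i\rho)\bigr)$ the steady state for the complex force $f_N^+$.
\end{notation}

On the spectrum of $u^*$ and $f^*$ we have $|k|_\infty=k_2$. So~\eqref{eq:small} gives
\begin{equation}\label{eq:U}
\|U\|_\omega\le\frac N{100},\qquad\|A^{-1}f_N^\pm\|_\omega\le\frac N{100},\qquad\|A^{-1}f_N^-\|_{\omega_+}\le N^{1-2m}.
\end{equation}
For $|k|\le N$ we have $\omega(k)\le e^2N^{m/p}\le e^2\sqrt N$. Hence the low modes satisfy
\begin{equation}\label{eq:low}
\sum_{|k|\le N}\omega(k)|\hat u_k(t)|\le e^2C_0\sqrt N.
\end{equation}
The high modes are controlled by viscosity.

\begin{lemma}\label{lem:high}
Suppose that $w$ has bounded Fourier coefficients in the strip and satisfies $\d_tw+Aw=\phi-\sum_jB(v_j,v_j')$, where $\phi$ does not depend on time. Then, for any weight $\chi$,
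\[
\sum_{|k|>N}\chi(k)|\hat w_k(t)|\le\sum_{|k|>N}\chi(k)\frac{|\hat\phi_k|}{|k|^2}+\frac3N\sum_j[v_j]_\chi[v_j']_\chi.
\]
\end{lemma}

\begin{proof}
Since $\hat w_k$ is bounded on horizontal lines,
\[
\hat w_k(t)=\frac{\hat\phi_k}{|k|^2}-\sum_j\int_0^\infty e^{-|k|^2\sigma}\,\widehat{B(v_j,v'_j)}_k(t-\sigma)\,d\sigma.
\]
For $|k|>N$ we have $|k|e^{-|k|^2\sigma}\le\sigma^{-1/2}e^{-N^2\sigma/2}$. The integral of the right hand side is $\sqrt{2\pi}/N\le3/N$. It remains to use~\eqref{eq:B} and to sum over $k$.
\end{proof}

\begin{lemma}\label{lem:close}
For large $N$ we have $[u]_\omega\le N/30$ and $[u-U]_{\omega_+}=O(\sqrt N)$.
\end{lemma}

\begin{proof}
We take $N$ so large that $f_0$ has no modes with $|k|>N$. For $M\ge1$, the function $\min(\omega,M)$ is a weight. Put $y(M)=[u]_{\min(\omega,M)}/N$. This is a finite Lipschitz function of $M$, and $y(1)\le C_0/N$. By~\eqref{eq:U}, \eqref{eq:low}, and Lemma~\ref{lem:high}, for large $N$,
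\[
y\le\frac{e^2C_0}{\sqrt N}+\frac1{50}+3y^2\le\frac3{100}+3y^2.
\]
So $y(M)$ never lies in the interval $(1/30,3/10)$. By continuity, $y(M)\le1/30$ for all $M$. Letting $M\to\infty$ we obtain the first bound.

The difference $w=u-U$ satisfies
\[
\d_tw+Aw=f_0+f_N^--B(u,w)-B(w,U).
\]
Its modes with $|k|\le N$ are those of $u$, and $[w]_{\omega_+}$ is finite by the first bound. The same three estimates now give
\[
[w]_{\omega_+}\le e^2C_0\sqrt N+N^{1-2m}+3\Bigl(\frac1{30}+\frac1{100}\Bigr)[w]_{\omega_+},
\]
and the second bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:attractor} and Corollary~\ref{cor:spectrum}}

The first bound of Lemma~\ref{lem:close} gives $\delta(u(0))\ge\rho$. It also shows that the Fourier series of the stream function $\psi(x,t)$ defines a holomorphic function when $t$ is in the strip and $\im x$ is in the interior of the convex set
\[
\{\xi\in\R^2:\ |k\cdot\xi|\le\log\omega(k)\text{ for all }k\}.
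\]
By analytic continuation, $\psi$ satisfies~\eqref{eq:psi} there.

We pass to the variables
\[
X=ipNx_1,\qquad Y=ipN(x_2+i\rho)+Y_p,\qquad T=-(pN)^2t.
\]
On $P_{p/2}\times\D(Y_p)$ we have
\[
|\im x_1|<\frac1{2N},\qquad|\im x_2+\rho|<\frac1{pN},\qquad|t|<\frac1{2pN^2}.
\]
For large $N$ this set lies in the domain just described, and $|e^{ik\cdot x}|\le\omega_+(k)$ on it.

In the new variables the stream function of $U$ is $\Psi_p$. So the second bound of Lemma~\ref{lem:close} says that the derivatives of $\psi-\Psi_p$ in $X$ and $Y$ are $O(N^{-1/2})$. We subtract from $\psi$ the value of $\psi-\Psi_p$ at $(X,Y)=(0,Y_p)$, which is a holomorphic function of $T$ alone, and we call the result $\Psi$. Then
\[
\Psi-\Psi_p=O(N^{-1/2})\quad\text{on }P_{p/2}\times\D(Y_p).
\]

By Remark~\ref{rem:scaling}, $(\Psi,F)$ is a solution for $F=-(pN)^{-4}\curl f_N$. The term $f_N^+$ contributes exactly $F_p$ to $F$. On the bounded set $P_{p/2}\times\Pi_p$, the term $f_0$ contributes $O(N^{-4})$, and $f_N^-$ contributes $O(e^{-2pN\rho})=O(N^{-2m})$.

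Since $p$ is fixed, Proposition~\ref{prop:stable} applies for all large $N$, uniformly over the attractor. It shows that $\Psi(1,Y,0)$ does not extend to $\Pi_p$. On the other hand, for $X=1$ and $Y\in\Pi_p$ we have
\[
|\im x_1|+|\im x_2|\le\rho+\frac{3\log p+3}{pN}\le\rho+\frac1N.
\]
If $\delta(u(0))$ were larger than $\rho+1/N$, the Fourier series of $\psi(x,0)$ would provide such an extension. This proves the theorem.

The first inequality of Corollary~\ref{cor:spectrum} follows from the uniform bound $[u]_\omega\le N/30$. If the second one failed, then $\sum_ke^{2\sigma|k|_\infty}E_k$ would be finite for some $\sigma>\rho+1/N$. Then $\delta(u)\ge\sigma$ for $\mu$-almost every $u$, which contradicts the theorem. \qed

\section{Steady states for almost every force}\label{sec:steady}

In Theorem~\ref{thm:attractor} the frequency of the perturbation depends on the size of the force. In this section we fix the forced modes and consider almost every force supported on them. Here $d=2$ or $3$. We regard $\Z^2$ as a subset of $\Z^3$, and two-dimensional flows as three-dimensional ones.

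\subsection{The statements}

For a finite set $S=-S\subset\Z^d\setminus\{0\}$, let $V_S$ be the space of real vector fields with spectrum in $S$, equipped with the Lebesgue measure. We assume that $S\supset S_p$ for some $p\ge p_0$.

\begin{theorem}\label{thm:one}
For almost every $f\in V_S$, at least one real steady state is not entire.
\end{theorem}

There is no restriction on the size of $f$ here. For $d=2$ it follows that $\A(f)$ has a point with a finite radius of analyticity for almost every $f\in V_S$.

\begin{theorem}\label{thm:all}
For every $G$ there is $N$ with the following property. If $S$ also contains all $k$ with $0<|k|\le N$, then for almost every $f\in V_S$ with $\|f\|_{L^2}\le G$, no real steady state is entire.
\end{theorem}

\subsection{Holomorphic families}

To pass from the complex flows of Corollary~\ref{cor:small} to real ones, we use an argument of Hartogs type. It rests on the two-constant theorem, see~\cite{Kli91}, in the following form. Let $\Omega\subset\C^n$ be a ball, and let $E,E'\subset\Omega$ be compact sets, where $E$ is not pluripolar. Then there is $\vartheta>0$ such that
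\[
\sup_{E'}v\le\vartheta\sup_Ev
\]
for all plurisubharmonic $v\le0$ on $\Omega$. Sets with interior points, and subsets of $\R^n$ of positive measure, are not pluripolar.

\begin{lemma}\label{lem:hartogs}
Let $\Omega$ be a connected complex manifold, and let $u\colon\Omega\to\W$ be holomorphic. Suppose that $u(\zeta)$ is not entire for some $\zeta\in\Omega$. Then in every holomorphic chart $u(\zeta)$ is not entire for almost every real $\zeta$.
\end{lemma}

\begin{proof}
The functions $v_k=|k|^{-1}\log|\hat u_k|$ are plurisubharmonic (or identically $-\infty$) and locally uniformly bounded above. The field $u(\zeta)$ is entire if and only if $v_k(\zeta)\to-\infty$ as $|k|\to\infty$.

Suppose that this happens on a real set of positive measure. By Egorov's theorem, it happens uniformly on a compact real set of positive measure inside a coordinate ball. By the two-constant theorem, $v_k\to-\infty$ locally uniformly in that ball. Applying the same theorem along chains of overlapping balls, we see that $v_k\to-\infty$ everywhere on $\Omega$. This contradicts the assumption.
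\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

The steady equation reads
\begin{equation}\label{eq:steady}
u+A^{-1}B(u,u)=A^{-1}f.
\end{equation}
By~\eqref{eq:B}, its left hand side is a holomorphic map of $\W$, whose derivative at any point is the identity plus a compact operator. At $u=0$ the derivative is the identity. So~\eqref{eq:steady} has a unique small solution $u(f)$, which is holomorphic on a ball around $0$ in $V_S\otimes\C$.

By Corollary~\ref{cor:small} and Lemma~\ref{lem:hartogs}, $u(f)$ is not entire for almost every real $f$ in this ball. Hence, for almost every unit vector $e\in V_S$, the family $\lambda\mapsto u(\lambda e)$ has a member that is not entire. We fix such an $e$ and continue this family to large $\lambda$, following the idea of Dancer's analytic continuation of branches~\cite{Dan73}.

Let $Z\subset\C\times\W$ be the set of pairs $(\lambda,u)$ that solve~\eqref{eq:steady} with $f=\lambda e$. By the Lyapunov--Schmidt reduction, $Z$ is locally an analytic subset of a finite-dimensional complex submanifold. So it is a reduced complex space. Near $(0,0)$ it is the graph of $\lambda\mapsto u(\lambda e)$. Let $\Gamma$ be the irreducible component that contains this graph. It is a closed curve in $Z$. Its normalization $\tilde\Gamma$ is a connected Riemann surface, and the map $\tilde\Gamma\to\Gamma$ is proper, see~\cite[Chapters 8 and 9]{GraRem84}.

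Complex conjugation preserves $Z$ and the graph. Therefore it preserves $\Gamma$ and lifts to an antiholomorphic involution of $\tilde\Gamma$. The fixed set of this involution is a closed one-dimensional submanifold, which is the real axis in suitable charts. Let $\gamma$ be its connected component through the point over $(0,0)$.

The points of $\gamma$ give real steady states. By Proposition~\ref{prop:classical}, the real points of $Z$ with $\lambda$ in a compact interval form a compact set. So the function $\lambda\colon\gamma\to\R$ is proper. By the energy identity, the only real steady state for $f=0$ is $u=0$. Thus $\lambda$ has exactly one zero on $\gamma$, and it changes sign there. It follows that $\gamma$ is not a circle, and that $\lambda$ tends to $+\infty$ at one end of $\gamma$ and to $-\infty$ at the other. Hence $\lambda(\gamma)=\R$.

By Lemma~\ref{lem:hartogs} applied to $\tilde\Gamma$, the points of $\gamma$ at which $u$ is entire form a null set. Its image under $\lambda$ is also a null set. So for almost every $\lambda\in\R$, the force $\lambda e$ has a real steady state that is not entire. Finally, the set of $f\in V_S$ that have such a steady state is a projection of a Borel set, so it is Lebesgue measurable. We conclude by Fubini's theorem in polar coordinates. \qed

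\subsection{Proof of Theorem~\ref{thm:all}}

We parametrize the steady states by finitely many modes, as in~\cite{FoiTem77}. Choose $C_0$ so that $\|u\|<C_0$ and $\|A^{-1}f\|<C_0$ for all real $f$ with $\|f\|_{L^2}\le G$ and all their real steady states $u$. Let $N\ge16C_0$, and let $Q$ be the projection onto the modes with $|k|>N$. By~\eqref{eq:B},
\[
\|QA^{-1}B(u,v)\|\le\|u\|\,\|v\|/N.
\]
Let $\Omega$ be the set of $\zeta\in V_S\otimes\C$ with $\|\zeta\|<2C_0$. For $\zeta\in\Omega$, the map
\[
u\mapsto\zeta-QA^{-1}B(u,u)
\]
is a contraction of the ball $\|u\|\le4C_0$. Its fixed point $u(\zeta)$ is holomorphic in $\zeta$ and is real for real $\zeta$. It is a steady state for the force
\[
\Phi(\zeta)=A\zeta+(1-Q)B\bigl(u(\zeta),u(\zeta)\bigr)\in V_S\otimes\C.
\]

Conversely, let $u$ be a steady state for $f\in V_S\otimes\C$, with $\|u\|<C_0$ and $\|A^{-1}f\|<C_0$. Then $u=u(\zeta)$ and $f=\Phi(\zeta)$ for $\zeta=(1-Q)u+QA^{-1}f\in\Omega$. So our family contains all the real steady states in question, and it also contains the flows of Corollary~\ref{cor:small}.

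By Lemma~\ref{lem:hartogs}, the real $\zeta\in\Omega$ for which $u(\zeta)$ is entire form a null set. Since $\Phi$ is a smooth map between spaces of the same dimension, the image of this set is a null set in $V_S$. \qed

\begin{remark}
Some natural statements are not proved here. We do not show that the \emph{whole} attractor is free of entire functions for almost every large force with a fixed spectrum: Theorem~\ref{thm:attractor} gives this conclusion for a dense set of forces, and Theorem~\ref{thm:one} gives one point of the attractor for almost every force. We have not computed $p_0$, and forces with a single wave vector, such as the Kolmogorov force, are not covered. Finally, a finite radius of analyticity bounds the Fourier coefficients from below only along a sequence of wave vectors.
\end{remark}

\begin{thebibliography}{00}

\bibitem{BFPRT10} C.~Bardos, U.~Frisch, W.~Pauls, S.~S.~Ray, E.~S.~Titi, Entire solutions of hydrodynamical equations with exponential dissipation, Comm. Math. Phys.~\textbf{293} (2010), 519--543.

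\bibitem{ConFoi88} P.~Constantin, C.~Foias, Navier--Stokes equations, University of Chicago Press, Chicago, 1988.

\bibitem{Dan73} E.~N.~Dancer, Global structure of the solutions of non-linear real analytic eigenvalue problems, Proc. London Math. Soc. (3)~\textbf{27} (1973), 747--765.

\bibitem{DoeTit95} C.~R.~Doering, E.~S.~Titi, Exponential decay rate of the power spectrum for solutions of the Navier--Stokes equations, Phys. Fluids~\textbf{7} (1995), 1384--1390.

\bibitem{FoiTem77} C.~Foias, R.~Temam, Structure of the set of stationary solutions of the Navier--Stokes equations, Comm. Pure Appl. Math.~\textbf{30} (1977), 149--164.

\bibitem{FoiTem79} C.~Foias, R.~Temam, Some analytic and geometric properties of the solutions of the evolution Navier--Stokes equations, J. Math. Pures Appl.~\textbf{58} (1979), 339--368.

\bibitem{FoiTem89} C.~Foias, R.~Temam, Gevrey class regularity for the solutions of the Navier--Stokes equations, J. Funct. Anal.~\textbf{87} (1989), 359--369.

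\bibitem{FriMor81} U.~Frisch, R.~Morf, Intermittency in nonlinear dynamics and singularities at complex times, Phys. Rev. A~\text\bf{23} (1981), 2673--2705.

\bibitem{GraRem84} H.~Grauert, R.~Remmert, Coherent analytic sheaves, Springer-Verlag, Berlin, 1984.

\bibitem{Ince} E.~L.~Ince, Ordinary differential equations, Dover, New York, 1956.

\bibitem{Kli91} M.~Klimek, Pluripotential theory, Oxford University Press, New York, 1991.

\bibitem{Kra59} R.~H.~Kraichnan, The structure of isotropic turbulence at very high Reynolds numbers, J. Fluid Mech.~\textbf{5} (1959), 497--543.

\bibitem{Kuk98} I.~Kukavica, On the dissipative scale for the Navier--Stokes equation, Indiana Univ. Math. J.~\textbf{47} (1998), 1129--1154.

\bibitem{LiSin08} D.~Li, Ya.~G.~Sinai, Blow ups of complex solutions of the 3D Navier--Stokes system and renormalization group method, J. Eur. Math. Soc.~\textbf{10} (2008), 267--313.

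\bibitem{Neu49} J.~von Neumann, Recent theories of turbulence (1949), in: Collected works, Vol.~VI, Pergamon Press, Oxford, 1963, 437--472.

\bibitem{Nir72} L.~Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, J. Differential Geom.~\textbf{6} (1972), 561--576.

\bibitem{OliTit01} M.~Oliver, E.~S.~Titi, On the domain of analyticity for solutions of second order analytic nonlinear differential equations, J. Differential Equations~\textbf{174} (2001), 55--74.

\bibitem{PMFB06} W.~Pauls, T.~Matsumoto, U.~Frisch, J.~Bec, Nature of complex singularities for the 2D Euler equation, Physica D~\textbf{219} (2006), 40--59.

\bibitem{PolSve08} P.~Pol\'a\v{c}ik, V.~\v{S}ver\'ak, Zeros of complex caloric functions and singularities of complex viscous Burgers equation, J. Reine Angew. Math.~\textbf{616} (2008), 205--217.

\bibitem{ProJoh62} I.~Proudman, K.~Johnson, Boundary-layer growth near a rear stagnation point, J. Fluid Mech.~\textbf{12} (1962), 161--168.

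\bibitem{Tem95} R.~Temam, Navier--Stokes equations and nonlinear functional analysis, second edition, SIAM, Philadelphia, 1995.

\end{thebibliography}
\end{document}
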